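# Counting walks by winding angle on every periodic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budd counted walks by winding angle on the square lattice, and Elvey Price did so on the Kreweras lattice. We treat every doubly periodic weighted graph, and so every finite step set, with arbitrary endpoints and an arbitrary centre of winding. When the kernel curve is smooth, which is the generic case, we give a closed formula in Riemann theta functions. With no hypothesis on the curve, we prove that the generating function is algebraic whenever a full turn is weighted by a root of unity other than 1.

## 1. Introduction

A *periodic graph* has vertex set $V=\mathbb Z^2\times\{1,\dots,d\}$ and finitely many $\mathbb Z^2$-orbits of directed edges. We write a vertex as $a=(n(a),i(a))$ and call $n(a)$ its cell. The graph is drawn periodically in the plane, and edges may cross. Edges in the orbit $e$ have weight $z_e=tw_e$. Walks with a finite step set are the case $d=1$.

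A *model* is obtained by choosing a point $p\in\mathbb R^2$ and deleting finitely many vertices and edges, including all those that meet $p$. Take arguments about $p$ in $[0,2\pi)$. The winding angle of a walk from $a$ to $b$ is then $\arg b-\arg a+2\pi\nu$ with $\nu\in\mathbb Z$. Put
$$G_\lambda(a,b)=\sum_{\text{walks }a\to b}\lambda^{\nu}\prod_{\text{steps}}z_e,\qquad G_\lambda(a;R)=\sum_{b\in R}G_\lambda(a,b)\,\xi^{n(b)},$$
where $\xi=(\xi_1,\xi_2)$. A *box* is a set $I\times J\times\{i\}\subset V$, where $I$ and $J$ are finite or infinite intervals of $\mathbb Z$.

### Previous results

- Budd [1] counted simple walks on the square lattice between points of the axes. He proved that his excursion series is algebraic at roots of unity $\lambda\ne1$.
- Elvey Price [2] solved the cell-centred and vertex-centred Kreweras lattices in Jacobi theta functions, for a starting point next to $p$. He obtained algebraicity at roots of unity $\lambda\neq1$ (our $\lambda$ is his $s^3$). He announced the same results for the square, triangular and king lattices, and asked about other small step sets.
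- Elvey Price [3] later studied weighted small steps, with any starting point, in cones made of $M$ quadrants. He characterised the series by analytic functional equations and determined their nature in the two endpoint variables.
- Kenyon and Wilson [7] computed the Green function of the branched double cover of $\mathbb Z^2$. Shanin and Korolkov [9] solved diffraction problems on its double and triple covers.

These works concern small steps, for which the kernel curve has genus at most one. I know of no earlier exact winding formula, or algebraicity theorem for winding, for large steps or general periodic graphs.

### New results

**Theorem 1.**

(i) *Take any model, with weights $w_e$ that are complex numbers or indeterminates. Let $\lambda\ne1$ be a root of unity. For every vertex $a$ and every finite union of boxes $R$, the series $G_\lambda(a;R)$ is algebraic over $\mathbb C(t,w,\xi_1,\xi_2)$. In particular, every $G_\lambda(a,b)$ is algebraic, and so is the complete series $G_\lambda(a;V)$.*

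(ii) *Let $d=1$, let the weights be positive, and suppose the steps lie in no closed half-plane whose boundary contains $0$. If $|\lambda|=1$ and $\lambda$ is not a root of unity, then $G_\lambda(a;V)$ is transcendental for all but finitely many $a$.*

Thus, in every model, the walks from $a$ to $b$ with $\nu$ in a given class modulo $N$ are counted by $\frac1NG_1(a,b)$ plus an algebraic series. The value $\lambda=1$ must be excluded from (i), as the series $\sum\binom{2n}{n}^2t^{2n}$ of closed simple walks shows.

We also determine the series.

- **Theorem 2** gives $G_\lambda(a,b)$ as a finite sum of residues of theta quotients when the kernel curve is smooth, in any genus. It is stated for one standard model, and the finite matrix formula (3) transfers it to all others.
- **Theorem 3** covers singular and reducible curves without multiple components. It reduces the problem to linear algebra on a finite-dimensional space of theta quotients.
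- **Theorem 4** covers every weighted small step model of genus one, with any endpoints, using the series $T_k$ of [2]. It also gives each individual winding number. This answers the question in [2].

The contour integrals below generalise the discrete Sommerfeld integrals of [9]. Section 6 adapts the wedge decomposition of [2, 3], which builds on the kernel method of [5]. The theta kernel in Section 4 is a form of the classical Szegő kernel [4].

## 2. Reduction to a standard model

Whenever the weights are numbers, we assume
$$\sum_e|z_e|<1,\qquad|\lambda|=1,\qquad\lambda\ne1,\tag{1}$$
the sum being over edge orbits. These values determine the formal series.

Lift the model to the universal cover of $\mathbb R^2\setminus\{p\}$. A lifted vertex is a vertex together with a choice of argument, and $\sigma$ adds $2\pi$ to that argument. We use the same letter for a lifted vertex and its projection.

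Let $W(a,b)$ be the total weight of lifted walks from $a$ to $b$. Then $G_\lambda(a,b)=\sum_\nu\lambda^\nu W(a,\sigma^\nu b)$, and this formula extends $G_\lambda$ to all lifted vertices. Decomposing by the last step, we see that $f=G_\lambda(a,\cdot)$ satisfies
$$f(\sigma b)=\lambda^{-1}f(b),\qquad f(b)=\sum_\nu\lambda^{-\nu}\mathbf 1[b=\sigma^\nu a]+\sum_{e:\,b'\to b}z_ef(b').\tag{2}$$
It is the *only bounded solution*, because the last sum is a contraction in the supremum norm.

### The block model

Choose $m\ge1$ so that every edge changes the cell by a vector in $[-m,m]^2$. Let $B$ be the set of vertices with cell in $\{0,\dots,m-1\}^2$, and let $p_0$ be the centre of this square. In the *block model*, each vertex is placed at its cell, edges are straight, $B$ is deleted, and $p=p_0$. For $m=d=1$ this is the vertex-centred lattice of [2].

For $k\in\mathbb Z$ put $e_k=(\cos\frac{k\pi}2,\sin\frac{k\pi}2)$ and $h_k(b)=(n(b)-p_0)\cdot e_k$. Define:

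- the half-plane $H_k$ of lifted vertices with $h_k>m/2$ and argument within $\pi/2$ of $k\pi/2$;
- the quadrant $O_k=\{b\in V: h_k(b)>-m/2,\ h_{k+1}(b)>-m/2\}$.

The $H_k$ cover all lifted vertices, and $B=\bigcap_kO_k$.

**Lemma 1.** *Let functions $f_k:V\to\mathbb C$, for $k\in\mathbb Z$, satisfy $f_{k+4}=\lambda^{-1}f_k$ on $V$ and $f_k=f_{k+1}$ on $O_k$. Then setting $f=f_k$ on $H_k$ defines a function on the lifted block model, with $f\circ\sigma=\lambda^{-1}f$. For $b\in H_k$, the last sum in (2) equals $\sum z_ef_k(b')$, taken over all edges $b'\to b$ of the full periodic graph.*

*Proof.* On $B$ all the $f_k$ agree, so they vanish there because $\lambda\ne1$. Only consecutive half-planes meet, and $H_k\cap H_{k+1}$ projects into $O_k$. So $f$ is well defined.

Take an edge $b'\to b$ with $b\in H_k$ and $b'\notin B$, and choose $l$ with $h_l(b')>m/2$. We have $h_k>0$ on the closed half of the edge next to $b$, and $h_l>0$ on the other closed half. So the edge avoids $p_0$, we may take $|l-k|\le1$, and the lifted edge starts in $H_l$. If $l\neq k$, then $h_k(b')>-m/2$ gives $b'\in O_{\min(k,l)}$. In all cases $f(b')=f_k(b')$. ∎

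### Other models

Let $Z$ be the $V\times V$ matrix with entries $\sum_{e:a\to b}z_e\lambda^{\nu(e)}$ in the block model. Let $Z'$ be the same matrix for another model on the same graph. The generating functions are the entries of $G=(I-Z)^{-1}$ and $G'=(I-Z')^{-1}$.

For distant $b$, the arguments in the two models satisfy $\arg'b=\arg b+2\pi\kappa(b)+o(1)$ with $\kappa(b)\in\mathbb Z$. Put $\kappa=0$ at the finitely many other vertices. Then $\kappa$ vanishes outside a horizontal half-strip, and is constant on each box of a finite partition of $V$.

Distant edges have winding angle $o(1)$ in both models. Hence, with $\Lambda=\operatorname{diag}(\lambda^{\kappa})$, the matrix $E=\Lambda^{-1}Z'\Lambda-Z$ is supported on $U\times U$ for a finite set $U$. The resolvent identity gives
$$(\Lambda^{-1}G'\Lambda)_{ab}=G_{ab}+G_{aU}\,E\,(I-G_{UU}E)^{-1}\,G_{Ub}.\tag{3}$$

## 3. The kernel curve

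Let $z_s$ be the $d\times d$ matrix whose $(i,j)$ entry is the total weight of the edges $(0,i)\to(s,j)$. Write $X^n=x^{n_1}y^{n_2}$ and
$$K(x,y)=I-\sum_sz_sX^s,\qquad\Delta=\det K.$$
By (1), $K$ is invertible on the torus $|x|=|y|=1$. For a vertex $b$, let $X^b$ be the row vector with $X^{n(b)}$ in position $i(b)$ and zeros elsewhere. The total weight $G^0(a,b)$ of walks from $a$ to $b$ in the full periodic graph is the Fourier coefficient of $X^b$ in $X^aK^{-1}$.

Assume that $\Delta$ is squarefree. Let $C$ be the normalisation of the closure of $\{\Delta=0\}\subset(\mathbb C^*)^2$ in $\mathbb P^1\times\mathbb P^1$. A point of $C$ is *at infinity* if $x$ or $y$ equals $0$ or $\infty$ there.

Replacing $z_s$ by $\rho^sz_s$, with $\rho\in\mathbb Q_{>0}^2$, only multiplies $G_\lambda(a,b)$ by $\rho^{n(b)-n(a)}$. After such a change with $\rho$ near $(1,1)$, we may assume that $x\ne0,\infty$ and $\partial_x\Delta\neq0$ at every point of $C$ with $|y|=1$. We may assume the same with $x$ and $y$ exchanged. Indeed, only finitely many radii must be avoided.

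Define cycles $\Gamma_k$ and regions $C_k$ on $C$ as follows.

| $k$ | $\Gamma_k$ | orientation | $C_k$ |
|---|---|---|---|
| 0 | $\lvert x\rvert>1,\ \lvert y\rvert=1$ | $\arg y$ increasing | $\lvert x\rvert\ge1,\ \lvert y\rvert\ge1$ |
| 1 | $\lvert x\rvert=1,\ \lvert y\rvert>1$ | $\arg x$ decreasing | $\lvert x\rvert\le1,\ \lvert y\rvert\ge1$ |
| 2 | $\lvert x\rvert<1,\ \lvert y\rvert=1$ | $\arg y$ decreasing | $\lvert x\rvert\le1,\ \lvert y\rvert\le1$ |
| 3 | $\lvert x\rvert=1,\ \lvert y\rvert<1$ | $\arg x$ increasing | $\lvert x\rvert\ge1,\ \lvert y\rvert\le1$ |

Then $\partial C_k=\Gamma_{k+1}-\Gamma_k$. For each $k\in\mathbb Z$ take a copy $C_k$ of $C_{k\bmod4}$, and glue $C_{k-1}$ to $C_k$ along $\Gamma_k$. This gives an unramified $\mathbb Z$-cover $\tilde C\to C$, with deck transformation $\sigma:C_k\to C_{k+4}$. Call a meromorphic function $\Phi$ on $\tilde C$ *multiplicative* if $\Phi\circ\sigma=\lambda^{-1}\Phi$.

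For a meromorphic differential $\eta$ without poles on the cycles, put $\langle\eta\rangle_k=\frac1{2\pi i}\int_{\Gamma_k}\eta$. Let $\operatorname{Res}_k\eta$ be the sum of its residues in $C_k$. Then
$$\langle\eta\rangle_{k+1}-\langle\eta\rangle_k=\operatorname{Res}_k\eta.\tag{4}$$

The matrix of differentials
$$\Omega=-\frac{\operatorname{adj}K\;dy}{xy\,\partial_x\Delta}=\frac{\operatorname{adj}K\;dx}{xy\,\partial_y\Delta}$$
has rank one on each component of $C$. Write $\Omega=r\ell$, with $r$ a column of meromorphic functions and $\ell$ a row of meromorphic differentials. For $d=1$ take $r=1$. Then $Kr=0$ and $\ell K=0$. Put
$$\varphi_a=X^{n(a)}r_{i(a)},\qquad\psi_b=X^{-n(b)}\ell_{i(b)}.$$
The relation $\ell K=0$ says that, in the full periodic graph,
$$\psi_b=\sum_{e:\,b'\to b}z_e\psi_{b'}.\tag{5}$$

**Lemma 2.** *Let $A$ be a row of Laurent polynomials in $x$, with coefficients holomorphic near $|y|=1$. Suppose that $AK^{-1}=O(|x|^{L-1})$ as $x\to\infty$ with $|y|=1$. If $n(b)\cdot e_0\ge L$, then the Fourier coefficient of $X^b$ in $AK^{-1}$ is $\langle Ar\,\psi_b\rangle_0$. The same holds for $k=1,2,3$, with $y$, $1/x$, $1/y$ respectively in the role of $x$.*

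*Proof.* The coefficient is the integral
$$\frac1{(2\pi i)^2}\oint\!\!\oint X^{-n(b)}(AK^{-1})_{i(b)}\frac{dx\,dy}{xy}$$
over the torus. For fixed $y$, expand the $x$-circle to infinity. The large circle contributes nothing. Each zero of $\Delta$ with $|x|>1$ is simple and contributes minus its residue. The result is $\langle X^{-n(b)}(A\Omega)_{i(b)}\rangle_0$. The other cases are identical, and their signs give the orientations in the table. ∎

## 4. The closed formula

Call the weights *smooth* if $\det(x^my^mK)$, as a form of bidegree $(2md,2md)$, defines a smooth curve in $\mathbb P^1\times\mathbb P^1$. That curve is then $C$. It is connected, of genus $g=(2md-1)^2$.

*Almost every family $(z_s)_{s\in[-m,m]^2}$ is smooth.* Indeed, at each point of $\mathbb P^1\times\mathbb P^1$, the value of $x^my^mK$ in a local trivialisation is a surjective affine function of $(z_s)$. By parametric transversality, for almost all $(z_s)$ this matrix function avoids the matrices of corank at least two, which have codimension at least four. It is also transverse to the hypersurface of matrices of corank one.

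For example, the knight's walk has $d=1$ and $m=2$. Its curve meets each boundary line in the four distinct points $0,\pm i,\infty$. So it is smooth, of genus 9, unless $1/t$ is one of the finitely many critical values of the step polynomial.

In this section the weights are smooth and the model is the block model. Since $(\infty,y)\notin C$ for $|y|=1$, we have $K^{-1}=O(|x|^{-m})$, and similarly in the other three directions. Lemma 2 gives
$$G^0(a,b)=\langle\varphi_a\psi_b\rangle_k\qquad\text{if }h_k(b)\ge h_k(a).\tag{6}$$

Define a divisor on $C$, and by pull-back on $\tilde C$, by
$$D=-\min_{c\in B}\operatorname{div}\varphi_c .$$
For $d=1$, it is $m-1$ times the sum of the polar divisors of $x$ and $y$.

**Lemma 3.** *We have $\min_{b\in B}\operatorname{div}\psi_b=D$. If $b\in O_k$, then $\operatorname{div}\psi_b\ge D$ on $C_k$.*

*Proof.* On $C_k$ use the coordinates $x'=x^{\pm1}$ and $y'=y^{\pm1}$ of modulus at most one. The matrix $\hat K=(x'y')^mK$ is polynomial in them, and
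$$\Omega=\pm(x'y')^{m-1}\operatorname{adj}\hat K\;\frac{dy'}{\partial_{x'}\det\hat K}.$$
By smoothness, the last factor is holomorphic and nowhere zero. The matrix $\operatorname{adj}\hat K$ is also nowhere zero, since $d\det\hat K=\operatorname{tr}(\operatorname{adj}\hat K\,d\hat K)$. So at each point the least order of an entry of $\Omega$ is $(m-1)\operatorname{ord}(x'y')$.

Let $n^*$ be the corner cell of $O_k$. It is a corner of $B$, and we let $n_*$ be the opposite corner. At a point of $C_k$, the least order of $\psi_b$ over $b\in O_k$ is attained in the cell $n^*$. The least order of $\varphi_c$ over $c\in B$ is attained in the cell $n_*$. Since $X^{n_*-n^*}=(x'y')^{1-m}$, these two minima add up to zero. ∎

Away from infinity monomials are units. So there we have $\operatorname{div}\varphi_a\ge-D$ and $\operatorname{div}\psi_b\ge D$ for all $a$ and $b$.

**Lemma 4.** *No nonzero multiplicative function has divisor $\ge-D$. Moreover, $\deg D=g-1$.*

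*Proof.* Let $\Phi$ be multiplicative with $\operatorname{div}\Phi\ge-D$, and put $f_k(b)=\langle\Phi\psi_b\rangle_k$. By (4) and Lemma 3, these functions satisfy the hypotheses of Lemma 1. By (5), the glued function $f$ solves (2) without its source term. It is bounded, because $|X^{-n(b)}|\le1$ on $\Gamma_k$ when $b\in H_k$. Hence $f=0$.

In particular, $\int_{\Gamma_0}x^{-n_1}y^{-n_2}\Phi\ell_i=0$ for all $i$, all $n_1\ge m$ and all $n_2\in\mathbb Z$. By uniqueness of Fourier series, for each $y_0$ on the unit circle,
$$\sum_{Q\in\Gamma_0,\ y(Q)=y_0}x(Q)^{-n_1}\,\frac{\Phi\ell_i}{dy}(Q)=0\qquad(n_1\ge m).$$
The numbers $x(Q)$ are distinct, so Vandermonde's determinant gives $\Phi\ell=0$ on $\Gamma_0$.

The cycle $\Gamma_0$ is nonempty. Indeed, scaling the weights to zero shows that $\Delta(\cdot,y_0)$ has winding number zero on $|x|=1$, so $md$ of its $2md$ roots lie outside that circle. Since $C$ is connected and $\Phi$ is multiplicative, $\Phi=0$.

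Now apply this result to the transposed matrices $z_s^{T}$, with $\lambda^{-1}$ in place of $\lambda$. The curve is unchanged. Fix a nonzero meromorphic differential $\eta_0$ on $C$, and factor $\Omega^T=(\ell^T/\eta_0)(\eta_0r^T)$. By Lemma 3, the role of $-D$ is now played by $D+\operatorname{div}((xy)^{m-1}/\eta_0)$. If a differential $\eta$ on $\tilde C$ satisfies $\eta\circ\sigma=\lambda\eta$ and $\operatorname{div}\eta\ge D$, we conclude that $(xy)^{m-1}\eta/\eta_0=0$.

Multiplicative functions with divisor $\ge-D$ are the sections of a line bundle on $C$ of degree $\deg D$. We have shown that neither this bundle nor its Serre dual has a nonzero section. Riemann–Roch gives $\deg D=g-1$. ∎

### The theta kernel

Fix a canonical homology basis of $C$, with normalised holomorphic differentials $\omega_1,\dots,\omega_g$. Write $Q-P$ for the vector $(\int_P^Q\omega_j)_j$. Let $\delta$ be a nonsingular odd theta characteristic. We use three classical facts ([4, Chapters I–II], [8]).

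1. The differential $\zeta=\sum_j\partial_j\theta[\delta](0)\,\omega_j$ has divisor $2D_\delta$, with $\deg D_\delta=g-1$. The zero divisor of $\theta[\delta](Q-P)$ on $C\times C$ is the diagonal plus $D_\delta\times C$ plus $C\times D_\delta$.
2. For $\varepsilon=(\varepsilon',\varepsilon'')\in\mathbb R^{2g}$, the quotient $\theta[\delta+\varepsilon]/\theta[\delta]$ has multipliers $e^{2\pi i\varepsilon'_j}$ and $e^{-2\pi i\varepsilon''_j}$ along the basis cycles.
3. (Riemann's theorem.) We have $\theta[\delta+\varepsilon](0)=0$ if and only if some nonzero function with these multipliers has divisor $\ge-D_\delta$.

Take the differential of the third kind with residue divisor $D_\delta-D$ and purely imaginary periods, and let $M$ be the exponential of its integral. Then $M$ has divisor $D_\delta-D$ and multipliers of modulus one. By fact 2, we can choose $\varepsilon$ so that $M(Q)\,\theta[\delta+\varepsilon](Q-P)/\theta[\delta](Q-P)$ has, in $Q$, the multipliers of a multiplicative function. This $\varepsilon$ is an affine function of $\arg\lambda$. Define
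$$S(Q,P)=\frac{M(Q)}{M(P)}\cdot\frac{\theta[\delta+\varepsilon](Q-P)\;\zeta(P)}{\theta[\delta+\varepsilon](0)\;\theta[\delta](Q-P)}.\tag{7}$$
The theta constant in the denominator is nonzero by fact 3 and Lemma 4. If $\tilde C$ is disconnected, we use (7) for $Q$ in the component of $P$ and extend by multiplicativity.

**Lemma 5.** *Let $\varphi$ be meromorphic near $P_0\in\tilde C$. The function $Q\mapsto\operatorname{Res}_{P=P_0}\varphi(P)S(Q,P)$ is multiplicative, and has divisor $\ge-D$ away from the translates of $P_0$. Near $P_0$, its difference from $\varphi$ has divisor $\ge-D$.*

*Proof.* By fact 1, $S$ has divisor $\ge-D$ in $Q$, apart from simple poles at the translates of $P$. In a local coordinate, $S\sim dP/(Q-P)$ along the diagonal. Writing the residue as an integral over a small circle about $P_0$ proves the first statement. For $Q$ inside the circle, the same integral equals the residue at $P_0$ minus $\varphi(Q)$. This proves the second. ∎

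Let $I_k$ be the set of points at infinity in $C_k$. Four consecutive sets $I_k$ contain at most $8md$ points in total.

**Theorem 2.** *Assume (1) and that the weights are smooth. Let $a\in H_j$ and $b\in H_k$ with $|k-j|\le2$, which by (2) is no loss of generality. Put*
$$\Phi_a(Q)=\sum_{P_0\in I_{j-2}\cup\dots\cup I_{j+1}}\operatorname*{Res}_{P=P_0}\varphi_a(P)\,S(Q,P).$$
*Then, in the block model,*
$$G_\lambda(a,b)=\frac{\lambda}{1-\lambda}\sum_{l=k}^{k+3}\operatorname{Res}_l(\Phi_a\psi_b)+\mathbf 1[h_k(b)<h_k(a)]\,(\operatorname{Res}_k+\operatorname{Res}_{k+1})(\varphi_a\psi_b).\tag{8}$$
*Only points at infinity contribute to these residues.*

*Proof.* By Lemmas 4 and 5, $\Phi_a$ is the unique multiplicative function such that
$$\operatorname{div}(\Phi_a-\varphi_a)\ge-D\quad\text{on }C_{j-2}\cup\dots\cup C_{j+1}.\tag{9}$$
In particular, $\Phi_a\psi_b$ has poles only at infinity, as does $\varphi_a\psi_b$. For $|l-j|\le2$ and all $c\in V$, put
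$$f_l(c)=G^0(a,c)+\langle(\Phi_a-\varphi_a)\psi_c\rangle_l.$$
By (4), (9) and Lemma 3, we have $f_l=f_{l+1}$ on $O_l$ for $j-2\le l\le j+1$.

If $c\in O_{j+1}$, then $h_{j\pm2}(c)>-m/2>h_{j\pm2}(a)$. So (6) gives $f_{j\pm2}(c)=\langle\Phi_a\psi_c\rangle_{j\pm2}$, and hence $f_{j+2}(c)=\lambda^{-1}f_{j-2}(c)$. The same holds for $c\in H_{j+2}$. Therefore $f_{j-2},\dots,f_{j+1}$, extended by $f_{l+4}=\lambda^{-1}f_l$, satisfy the hypotheses of Lemma 1. The glued function $f$ equals the original $f_l$ on $H_l$ for all $|l-j|\le2$.

By (5), these $f_l$ satisfy $f_l(c)=\mathbf 1[c=a]+\sum_{e:c'\to c}z_ef_l(c')$ in the full periodic graph. The only translate $\sigma^\nu a$ in $H_{j-2}\cup\dots\cup H_{j+1}$ is $a$ itself. So $f$ solves (2), by Lemma 1. It is bounded, as in Lemma 4. Hence
$$G_\lambda(a,b)=\langle\Phi_a\psi_b\rangle_k+G^0(a,b)-\langle\varphi_a\psi_b\rangle_k.\tag{10}$$

By (4),
$$(\lambda^{-1}-1)\langle\Phi_a\psi_b\rangle_k=\sum_{l=k}^{k+3}\operatorname{Res}_l(\Phi_a\psi_b),$$
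which gives the first term of (8). If $h_k(b)\ge h_k(a)$, the last two terms of (10) cancel by (6). Otherwise $G^0(a,b)=\langle\varphi_a\psi_b\rangle_{k+2}$, and (4) gives the second term of (8). ∎

## 5. Proof of Theorem 1(i)

Let $\lambda$ have order $N>1$. We first treat the block model, with all entries of the matrices $z_s$ as independent variables $z$. Let $a\in H_j$.

Cut $R\setminus B$ into finitely many boxes with three properties. Each side is a point or a half-line. The lift with arguments in $[0,2\pi)$ lies in a single $H_k$. The indicator in (8) is constant on the box.

It suffices to treat one such box, with corner $b_0$. Its series is $\xi^{n(b_0)}F(z,u)$, where $u=(\xi_1^{\pm1},\xi_2^{\pm1})$ and $F$ is a power series converging near $0$.

**Step 1: the values of $F$ are algebraic.** Fix a small smooth $z$, and then a sufficiently small $u$. Let $\Bbbk$ be the algebraic closure of $\mathbb Q(z,u)$ in $\mathbb C$. The rational rescaling of Section 3 does not change $\Bbbk$. The curve $C$ is defined over $\Bbbk$, and we choose $r$ and $\ell$ over $\Bbbk$.

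The quotient $C'=\tilde C/\sigma^N$ is a finite unramified cover of $C$. Such covers are algebraic, and their category is unchanged by an extension of the algebraically closed ground field [6, XII.5.1 and X.1.8]. So $C'$, the covering map and $\sigma$ are defined over $\Bbbk$.

The function $\Phi_a$ descends to $C'$. It lies in a Riemann–Roch space defined over $\Bbbk$. In that space it is the unique solution of (9) and $\Phi\circ\sigma=\lambda^{-1}\Phi$. These are linear equations over $\Bbbk$, so $\Phi_a\in\Bbbk(C')$.

Write each residue in (8) as an integral over a small circle, and sum the geometric series over the box. This expresses $F(z,u)$ as a $\mathbb Q(\lambda)$-linear combination of integrals
$$\frac1{2\pi i}\oint\frac{\eta}{(1-u_1x^{\mp1})(1-u_2y^{\mp1})},\qquad\eta\in\{\Phi_a\psi_{b_0},\ \varphi_a\psi_{b_0}\}.$$
A factor of the denominator is omitted when the corresponding side of the box is a point. Each circle bounds a disc, so each integral is a sum of residues of a differential defined over $\Bbbk$. Hence $F(z,u)\in\Bbbk$.

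**Step 2: $F$ is algebraic.** Suppose not. Then none of the countably many analytic functions $\Pi(z,u,F(z,u))$, for nonzero polynomials $\Pi$ over $\mathbb Q$, is identically zero. For almost every small $z$, the weights are smooth and none of these functions vanishes identically in $u$. For such a $z$, almost every small $u$ makes all of them nonzero. This contradicts Step 1.

**Step 3: specialisation.** Replace $z$ by $tz$. We obtain an element of $\mathbb C[z,\xi_1^{\pm1},\xi_2^{\pm1}][[t]]$ that satisfies a nonzero polynomial equation. To give one variable $z'$ a value $c\in\mathbb C[w]$, divide the equation by the largest power of $z'-c$ that divides it, and then put $z'=c$. The new equation is still nonzero. Doing this for each variable proves (i) for every block model, smooth or not.

Finally, take any other model. Split $R$ into boxes on which $\kappa$ is constant, and sum (3) against $\xi^{n(b)}$ over each. The result is a rational expression in finitely many algebraic series. ∎

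## 6. Singular curves, and proof of Theorem 1(ii)

In this section the model is arbitrary. For large $L$, let $H_k^L$ be the set of lifted vertices with $n\cdot e_k\ge L$ and argument within $\pi/2$ of $k\pi/2$. Let $\mathcal M_L$ be the finite-dimensional space of multiplicative functions with divisor at least $\min_{\|n(c)\|_\infty\le L}\operatorname{div}\varphi_c$.

This space is explicit. On a component of $C$ of genus zero, the cover is trivial and the functions are rational. On a component of genus $g\ge1$, form the kernel (7) with a general divisor $D_0$ of degree $g-1$ in place of $D$. No nonzero multiplicative function has divisor $\ge-D_0$. By Lemma 5, every element of $\mathcal M_L$ is therefore a combination of a fixed finite set of Laurent coefficients of $S(\cdot,P)$ in $P$.

**Theorem 3.** *Assume (1) and that $\Delta$ is squarefree. Fix $a$. For all large $L$ there is $\Phi\in\mathcal M_L$ such that $f=G_\lambda(a,\cdot)$ satisfies*
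$$f(b)=\langle\Phi\psi_b\rangle_k=\frac\lambda{1-\lambda}\sum_{l=k}^{k+3}\operatorname{Res}_l(\Phi\psi_b)\qquad(b\in H_k^L,\ k\in\mathbb Z).\tag{11}$$
*Conversely, take as unknowns $\Phi\in\mathcal M_L$ and the finitely many values, modulo $\sigma$, of $f$ outside the sets $H_k^L$. Impose the linear equations that (11) is consistent on overlaps and that (2) holds when $\|n(b)\|_\infty<L+m$. Then every solution has $f=G_\lambda(a,\cdot)$.*

*Proof.* For the converse, (5) shows that (2) also holds at all the remaining vertices. The function $f$ is bounded, so uniqueness applies.

For existence, let $f=G_\lambda(a,\cdot)$. By (1), it decays exponentially in $\|n(b)\|$. Let $V_k$ be the set of lifted vertices with argument in $[k\pi/2,(k+1)\pi/2)$, and put
$$F_k=\sum_{b\in V_k}f(b)X^b .$$
Let $J_k$ be the sum of $z_ef(b')X^b$ over the edges $b'\to b$ from $V_k$ to $V_{k-1}$, minus the same sum over the edges from $V_{k-1}$ to $V_k$. Equation (2) gives
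$$F_kK=J_{k+1}-J_k+\epsilon_kX^a+\pi_k .$$
Here $\epsilon_k=\lambda^{-\nu}$ if $\sigma^\nu a\in V_k$, and $\epsilon_k=0$ if $V_k$ contains no translate of $a$. The Laurent polynomial $\pi_k$ accounts for the finitely many edges that are deleted or that join $V_k$ to a nonadjacent quadrant. Its support is bounded independently of $a$.

All these sequences are multiplied by $\lambda^{-1}$ under $k\mapsto k+4$. Since $\lambda\ne1$, the difference operator is invertible on such sequences. Hence
$$F_kK=A_{k+1}-A_k,\qquad A_{k+4}=\lambda^{-1}A_k,\qquad A_k=\gamma_kX^a+A_k'.\tag{12}$$
Here $\gamma_k$ is a power of $\lambda$ divided by $1-\lambda$. The series $A_k'$ is supported in a half-strip of direction $e_k$ that does not depend on $a$.

By exponential decay, $A_k$ converges near $C_{k+1}\cup C_{k+2}$ and $F_k$ converges near $C_{k+2}$, apart from poles at infinity. For example, $A_0$ is a Laurent polynomial in $y$, converges for $0<|x|\le1$ and slightly beyond, and has at most a pole at $x=0$.

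Since $Kr=0$, equation (12) gives $A_kr=A_{k+1}r$ near $C_{k+2}$. So the functions $A_kr$ on $C_{k+1}\cup C_{k+2}$ glue to a multiplicative function $\Theta$. The bounds on the supports show that $\Theta\in\mathcal M_L$ for large $L$.

On $\Gamma_k$ we have $A_{k-1}r=\Theta$ and $A_{k+1}r=\lambda^{-1}A_{k-3}r=\lambda^{-1}\Theta$. Apply Lemma 2 to
$$F_{k-1}+F_k=(A_{k+1}-A_{k-1})K^{-1}.$$
For large $L$ this gives the first equality in (11), with $\Phi=(\lambda^{-1}-1)\Theta$. The second follows from (4). ∎

**Proof of Theorem 1(ii).** Let $\mathcal A$ be the set of vertices $a$ for which $G_\lambda(a;V)$ is algebraic, and choose an annihilating polynomial for each. Fix a small $t>0$ at which none of these polynomials vanishes identically, and such that $1/t$ is not a critical value of the step polynomial. Then $K$ is squarefree. The rescaling of Section 3 preserves positivity and algebraicity.

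In the coordinates $(\log x,\log y)\in\mathbb R^2$, the function $1-K$ is convex, tends to infinity, and is less than 1 at the origin. So the positive real points of $\{K=0\}$ form a smooth oval around the origin. Let $C^\circ$ be the component of $C$ that contains it. The oval lifts to a path from a point $Q$ to $\sigma^{\pm1}Q$, so the part of $\tilde C$ above $C^\circ$ is connected.

Let $a\in\mathcal A$. By (12),
$$(\lambda^{-1}-1)A_0=(F_0+F_1+F_2+F_3)K=G_\lambda(a;V)\big|_{\xi=(x,y)}\,K .$$
So $A_0$ satisfies a polynomial equation over $\mathbb C[x,y]$ throughout its domain. We may assume that the coefficients have no common factor. The equation then restricts to a nonzero equation for $\Theta$ over the function field of $C^\circ$. By analytic continuation, every $\lambda^\nu\Theta$ satisfies that equation. Since $\lambda$ has infinite order, $\Theta=0$ above $C^\circ$.

By (12), this means that $X^{n(a)}=-A_k'/\gamma_k$ on $C^\circ\cap(C_{k+1}\cup C_{k+2})$ for every $k$. Hence the orders of the poles of $X^{n(a)}$ on $C^\circ$ are bounded independently of $a\in\mathcal A$. Only finitely many divisors of degree zero supported at infinity obey such a bound. The map $n\mapsto\operatorname{div}X^n$ is injective on $C^\circ$, since no nontrivial monomial is constant on the oval. So $\mathcal A$ is finite. ∎

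## 7. Small steps

Let $m=d=1$ and let the weights be smooth. This includes every nonsingular small step set with positive weights, for all $t>0$ allowed by (1) (see [3, Section 2]). In particular it includes the four lattices of [2].

Now $D=0$, and $\omega=\Omega$ is a holomorphic differential on the elliptic curve $C$. By (6), every $\langle\omega\rangle_k$ equals
$$\varpi=G^0(0,0),$$
the series of unrestricted closed walks. It is nonzero, because $\operatorname{Re}K>0$ on the torus.

Each $\Gamma_k$ is a single circle, since it covers the unit circle $md=1$ times. So these four circles cut $C$ into four annuli. Therefore $v=\exp(\varpi^{-1}\int\omega)$ identifies $\tilde C$ with $\mathbb C^*$, and $\sigma$ becomes $v\mapsto v/q$ for some $q$ with $0<|q|<1$.

As in [2], let
$$T_k(u,q)=\sum_{n\ge0}(-1)^n(2n+1)^kq^{n(n+1)/2}\bigl(u^{n+1}-(-1)^ku^{-n}\bigr),$$
and put
$$s_\lambda(u)=\frac{T_1(1,q)\,T_0(u/\lambda,q)}{2\,T_0(1/\lambda,q)\,T_0(u,q)}.$$

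**Theorem 4.** *For smooth small step weights, Theorem 2 holds with $S(v,v')=s_\lambda(v/v')\,dv'/v'$.*

*Moreover, for $a\in H_j$, let $\Psi_a(v)$ be the rational function obtained by summing the principal parts of $X^{n(a)}$ at its poles in $C_{j-2}\cup\dots\cup C_{j+1}$. For every $k\in\mathbb Z$ and $b\in H_k$, the walks with prescribed winding angle are counted by*
$$W(a,b)=-\sum_{l\ge k}\operatorname{Res}_l(\Psi_a\psi_b)+\mathbf 1\bigl[|k-j|\le1,\ h_k(b)<h_k(a)\bigr](\operatorname{Res}_k+\operatorname{Res}_{k+1})(\varphi_a\psi_b).\tag{13}$$

*Proof.* The function $T_0(\cdot,q)$ has simple zeros exactly on $q^{\mathbb Z}$. It satisfies $T_0(qu,q)=-T_0(u,q)/u$ and $\partial_uT_0(1,q)=T_1(1,q)/2$. So the stated kernel has the properties used in Lemma 5, which proves the first claim.

The residues of $\varphi_a\,dv/v$ on $C$ sum to zero, so $\Psi_a(0)=\Psi_a(\infty)=0$. Hence $\sum_{\nu\in\mathbb Z}\lambda^\nu\Psi_a(v/q^\nu)$ converges. It is multiplicative and satisfies (9), so it equals $\Phi_a$.

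Write $k=k_0+4\mu$ with $j-2\le k_0\le j+1$. By (2) and (10), $G_\lambda(a,b)$ equals $\langle\Phi_a\psi_b\rangle_k$ plus $\lambda^{-\mu}$ times the second term of (8). That term does not depend on $\lambda$, and it vanishes if $k_0=j-2$. Taking the constant Fourier coefficient in $\lambda$ gives (13), with $\langle\Psi_a\psi_b\rangle_k$ as its first term. Finally, $\langle\Psi_a\psi_b\rangle_l\to0$ as $l\to\infty$, so (4) turns this term into the stated sum. ∎

**Example.** Let $a=b=(1,0)$, and suppose that both numbers $\delta_\pm=z_{(\pm1,0)}^2-4z_{(\pm1,1)}z_{(\pm1,-1)}$ are nonzero. Then $x$ has two simple poles $v=\alpha_1,\alpha_2$ in $C_{-1}\cup C_0$, and two simple zeros $v=\beta_1,\beta_2$ in $C_1\cup C_2$. Put $c=\operatorname{Res}_{\alpha_1}(x\omega)\cdot\operatorname{Res}_{\beta_1}(\omega/x)$. The formula $\omega=dx/(xy\,\partial_yK)$ gives $c^2=1/(\delta_+\delta_-)$. For all such weights, Theorem 4 yields
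$$G_\lambda(a,a)=\frac{\lambda\,c}{(1-\lambda)\,\varpi}\sum_{i,j=1}^2(-1)^{i+j}s_\lambda(\beta_j/\alpha_i)$$
and, for $\nu\ge0$,
$$W(a,\sigma^\nu a)=-\frac c\varpi\sum_{\mu\ge\nu}\ \sum_{i,j=1}^2(-1)^{i+j}\frac{q^\mu\alpha_i}{\beta_j-q^\mu\alpha_i}.$$

As a check, take the simple walk. The symmetry $(x,y)\mapsto(1/y,x)$ acts as $v\mapsto v/\rho$ with $\rho^4=q$. We may take $(\alpha_1,\alpha_2,\beta_1,\beta_2)=(1,\rho,\rho^{-1},\rho^{-2})$, and then $c=-t^{-2}$. The last formula becomes
$$4t^2\,W(a,\sigma^\nu a)=\frac4\varpi\sum_{n\ge1}\frac{(1-\rho^n)^2}{1-\rho^{4n}}\,\rho^{n(4\nu+1)},$$
which is Budd's formula [1] for excursions of winding angle $2\pi\nu$.
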